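\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\O{\mathcal{O}}
\def\J{\mathcal{J}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\def\Jac{\mathrm{Jac}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Superrigidity of singular Fano hypersurfaces]{An asymptotically optimal bound for the birational superrigidity of singular Fano hypersurfaces}
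\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Key words and phrases.} Fano hypersurface, birational rigidity, Jacobian ideal, divisorial valuation.}

\begin{abstract}
De Fernex proved that a hypersurface of degree $N$ in $\P^N$ with singularities of type $(\delta,\nu)$ is birationally superrigid when $2\delta+\nu$ is at most about $2\sqrt N$. Here $\delta$ bounds the dimension of the singular locus and $\nu$ generalizes the multiplicity of an ordinary singular point. We prove superrigidity whenever $\delta+\nu\le N-50\sqrt{N\log N}$. This is optimal up to the lower order term, as there are counterexamples with $\delta+\nu=N-1$.
\end{abstract}

\maketitle

\section{Introduction}

A Fano variety of Picard number one with $\Q$-factorial terminal singularities is \emph{birationally superrigid} if every birational map from it to a Mori fiber space is an isomorphism. The first examples were the smooth quartic threefolds \cite{IM71}. After the work of many authors, the property is now known for all smooth hypersurfaces of degree $N\ge4$ in $\P^N$ \cite{dF13}. It fails for sufficiently singular hypersurfaces, and the aim of this paper is to locate the transition.

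We measure singularities with the following notion, due to de Fernex. We only need it for $\delta\le N-4$.

\begin{defi}[{\cite[Definition~1.2]{dF17}}]
Let $\delta\ge-1$ and $\nu\ge1$ be integers. A closed point $P$ of a hypersurface $V\subset\P^N$ is a \emph{singularity of type $(\delta,\nu)$} if two conditions hold. Near $P$, the singular locus of $V$ has dimension at most $\delta$. On the intersection $X$ of $V$ with $\delta+2$ general hyperplanes through $P$, the ideal $\fm_{X,P}^{\nu-1}$ lies in the integral closure of the Jacobian ideal $\Jac_X$.
\end{defi}

The basic example is a semi-homogeneous (or ordinary) point of multiplicity $\nu$, which is of type $(0,\nu)$. In general the tangent cone may be reducible or nonreduced.

\begin{thm}[{\cite[Theorem~1.3]{dF17}}]\label{t:dF}
A hypersurface of degree $N$ in $\P^N$ with only singularities of type $(\delta,\nu)$ is birationally superrigid if $2\delta+\nu+7\le 2(N+1)/\sqrt N$.
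\end{thm}

Suzuki \cite{Suz17} extended the method to complete intersections, and better bounds have been found under other hypotheses on the singularities. Liu and Zhuang treat tangent cones with small singular loci. They allow multiplicities close to $N$ when $\delta$ is fixed and $N$ is large in terms of $\delta$ \cite[Theorem~1.3]{LZ21}. They also have a result in which $\delta$ grows with $N$ \cite[Theorem~1.4]{LZ21}; for large $N$, its hypothesis forces $\delta<N/2$ and multiplicities $O(N/\log N)$. For isolated ordinary singularities in dimension at least $250$, Zhuang \cite{Zhu20b} reached the optimal multiplicity $N-3$. Results that assume generality conditions on the equation can be found in \cite{Puk02b,EP14}.

Our main result lets both $\delta$ and $\nu$ be proportional to $N$. Throughout, $\log$ is the natural logarithm.

\begin{thm}\label{t:main}
Let $N\ge4$, $-1\le\delta\le N-4$ and $\nu\ge1$ be integers satisfying one of the following conditions:
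\begin{enumerate}
\item[(a)] $\delta+\nu\le N-50\sqrt{N\log N}$;
\item[(b)] $\delta+\nu+2+(\delta+4)N^{1/(N-\delta-3)}\le N$.
\end{enumerate}
Let $V\subset\P^N$ be a hypersurface of degree $N$ with only singularities of type $(\delta,\nu)$. Then $V$ is a factorial terminal Fano variety of Picard number one, and it is birationally superrigid. Consequently $V$ is irrational and $\Bir(V)=\Aut(V)$.
\end{thm}

The substance of the theorem is case (a), which applies only for $N>25000$. Case (b) has a short proof, and we include it because it contains Theorem~\ref{t:dF} in every dimension (Remark~\ref{r:contains}). Case (a) determines the asymptotic range of validity of Theorem~\ref{t:dF}.

\begin{cor}\label{c:sharp}
Fix $\alpha,\beta\in(0,1)$. For $N\gg0$, consider the hypersurfaces of degree $N$ in $\P^N$ with only singularities of type $(\lfloor\alpha N\rfloor,\lfloor\beta N\rfloor)$. If $\alpha+\beta<1$, then all of them are birationally superrigid. If $\alpha+\beta\ge1$, then some of them are birational to Fano fibrations with base and fibers of positive dimension.
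\end{cor}

In terms of tangent cones we obtain the following statement.

\begin{cor}\label{c:cones}
Assume condition {\rm(a)}. Let $V\subset\P^N$ be a hypersurface of degree $N$ whose singular locus has dimension at most $\delta$. Suppose that at each singular point the affine tangent cone has degree at most $\nu$ and is smooth outside a set of dimension at most $\delta+2$. Then $V$ is birationally superrigid.
\end{cor}

It is natural to ask whether $\delta+\nu\le N-3$ is enough when $\delta\le N-5$. We do not settle this question.

Here is the idea of the proof. The earlier arguments rest on Pukhlikov's multiplicity bound \cite{Puk02a}, which applies to subvarieties that avoid the singular locus. It leaves a set of dimension about $\delta$ uncontrolled, and cutting that set down to a point is too costly when $\delta$ is large. We reduce its dimension to $O(\sqrt N)$. Given a divisor on $V$ that is very singular along a large subvariety $Z$, we use the minimal model program to extend its equation to $\P^N$, locally along $Z$, without losing the singularity. The Jacobian condition forces these extensions to vanish to high order on lines that have high contact with $V$. This produces a covering family of lines that meet $V$ only inside the divisor, which is impossible. The small centers that remain are excluded by the counting argument of \cite{dF17}.

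Section~\ref{s:sing} contains the first properties of the singularities and the examples, and Section~\ref{s:cor} derives the corollaries. Section~\ref{s:tools} collects estimates on log discrepancies. The extension theorem is proved in Section~\ref{s:ext}, and Theorem~\ref{t:main} in Section~\ref{s:proof}. We work over $\C$ and use the terminology of \cite{KM98,Laz04}.

\section{Singularities of type $(\delta,\nu)$}\label{s:sing}

A \emph{divisorial valuation} over a variety $X$ is a positive rational multiple $v$ of $\ord_E$, for a prime divisor $E$ over $X$. We write $a_X(v)$ and $\hat a_X(v)$ for its log discrepancy and its Mather log discrepancy. If $X$ is a normal hypersurface, then
\begin{equation}\label{e:mather}
\hat a_X(v)=a_X(v)+v(\Jac_X),
\end{equation}
and $\hat a_X(v)\ge\dim X\cdot v(\fm_P)$ when the center of $v$ is a closed point $P$ \cite[Remark~4.5 and Proposition~4.6]{dF17}.

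We use inversion of adjunction in the following form \cite[Theorem~1.1]{EM04}. Let $X\ni P$ be a normal linear section of codimension $z$ of a normal hypersurface $V$. Let $\Delta$ be an effective combination of subschemes not containing $X$. Then
\[
\mld(P;V,\Delta+zX)=\mld(P;X,\Delta|_X).
\]

From now on $f$ denotes an equation of $V$, and
\[
k:=N-\delta-2,\qquad \gamma:=k-\nu.
\]
Each of the conditions (a) and (b) implies $k\ge5$ and $\gamma\ge1$.

\begin{prop}\label{p:basic}
Let $V\subset\P^N$ be a hypersurface of degree $N$ with only singularities of type $(\delta,\nu)$, where $k\ge5$ and $\gamma\ge1$. Let $P\in V$ be a closed point.
\begin{enumerate}
\item The pair $(V,\fm_P^{N-\nu})$ is log canonical at $P$.
\item If $E$ is a prime divisor over $V$ with center $Z$, then $a_V(\ord_E)\ge N-\nu-\dim Z$.
\item $V$ is factorial and terminal, and $\O_V(1)\cong\O_V(-K_V)$ generates its Picard group.
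\item Suppose that $P$ is singular, and let $\Pi$ be a general $k$-plane through $P$. The ideal generated in $\O_{\Pi,P}$ by $f$ and its partial derivatives has finite colength and multiplicity at most $\nu^k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X=V\cap\Pi$, where $\Pi$ is a general $k$-plane through $P$. For $v$ centered at $P$, formula \eqref{e:mather} gives
\[
a_X(v)\ge(k-1)v(\fm_P)-(\nu-1)v(\fm_P)=\gamma\, v(\fm_P).
\]
Since $\gamma+\delta+2=N-\nu$, inversion of adjunction yields (1).

For (2), take $P\in Z$ general and blow up a component of the fiber of $E\to Z$ over $P$. The resulting divisor has center $P$ and log discrepancy $a_V(\ord_E)+\dim Z$, and (1) applies to it.

By (2), a divisor centered in the singular locus has log discrepancy at least $\gamma+2$, so $V$ is terminal. The singular locus has codimension at least $4$, and the rest of (3) follows from \cite[Lemma~5.1]{dF17}, adjunction and the Lefschetz theorem.

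Let $m$ be the multiplicity of $X$ at $P$. Since $\Jac_X\subset\fm_P^{m-1}$, we have $m\le\nu$. The ideal in (4) contains a system of parameters formed by $f$ and by lifts of $k-1$ general elements of $\Jac_X$. Its colength is $e(\Jac_X)\le m(\nu-1)^{k-1}\le\nu^k$.
\end{proof}

\begin{prop}\label{p:example}
Suppose that $\delta\ge1$, $\nu\ge2\sqrt N$ and $\delta+\nu=N-1$. Let $V\subset\P^N$ be a general hypersurface of degree $N$ with multiplicity $\nu$ along a $\delta$-plane $\Lambda$. Then $V$ has only singularities of type $(\delta,\nu)$, and it is birational to a fibration over $\P^\nu$ in Fano varieties of dimension $\delta$.
\end{prop}

\begin{proof}
Let $W$ be the space of forms of degree $\nu$ on $\P^\nu$, and let $B\subset W$ consist of those that are singular along a surface. Put $d=\lfloor(\nu-1)/2\rfloor$ and $m=\binom{d+2}2$. Suppose that $m$ points impose independent conditions on forms of degree $d$. Multiplying the squares of interpolating forms by forms of degree $\nu-2d$, we see that being singular at these points imposes $m(\nu+1)$ independent conditions on $W$. Hence the pairs consisting of such an $m$-tuple and of a form singular along it make up a variety of dimension $\dim W-m$. On any irreducible surface, $m$ general points impose independent conditions in degree $d$, so the fibers of this variety over $B$ have dimension at least $2m$. Thus $B$ has codimension at least $3m\ge3\nu^2/8>\delta$.

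By Bertini's theorem, $V$ is smooth off $\Lambda$. Its tangent cone at $P\in\Lambda$ is given by a form $F_P\in W$ in the $\nu+1$ equations of $\Lambda$. For fixed $P$, the linear map $f\mapsto F_P$ is surjective. So for general $f$ no $F_P$ lies in $B$. A general linear section of codimension $\delta+2$ through $P$ then has a semi-homogeneous point of multiplicity $\nu$, and $P$ is of type $(\delta,\nu)$ by \cite[Proposition~2.4]{dF17}. Finally, the general fiber of the projection from $\Lambda$ is a smooth hypersurface of degree $\delta+1$ in $\P^{\delta+1}$.
\end{proof}

\section{Proofs of the corollaries}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{c:sharp}]
If $\alpha+\beta<1$, then (a) holds for $N\gg0$. Otherwise apply Proposition~\ref{p:example} with $\nu=\lfloor\beta N\rfloor$ and $\delta=N-1-\nu\le\lfloor\alpha N\rfloor$. Being of type $(\delta,\nu)$ is preserved when $\delta$ increases \cite[Remark~2.3]{dF17}.
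\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:cones}]
A general linear section of codimension $\delta+2$ through a singular point is semi-homogeneous there, of multiplicity at most $\nu$. By \cite[Proposition~2.4]{dF17}, Theorem~\ref{t:main} applies.
\end{proof}

\begin{rmk}\label{r:contains}
Let $s=2(N+1)/\sqrt N$, and suppose that $2\delta+\nu+7\le s$. Then $N\ge7$ and $\delta+4\le s/2$. Hence $N-\delta-3\ge N+1-s/2\ge\log N/\log(3/2)$. The left-hand side of (b) is therefore at most $2\delta+\nu+6+(\delta+4)/2\le 5s/4-1\le N$.
\end{rmk}

\section{Log discrepancies and multiplicities}\label{s:tools}

We begin with the standard reductions. In the next three statements, $V$ is as in Proposition~\ref{p:basic} and $H$ is the hyperplane class.

\begin{prop}\label{p:NF}
Suppose that $V$ is not birationally superrigid. Then there are a reduced divisor $G\in|tH|$ with $t\ge4$ and a prime divisor $E$ over $V$ such that, for $D=G/t$:
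\begin{enumerate}
\item $a_V(\ord_E)<\ord_E(D)+1$, and the center of $E$ has dimension at most $\delta+1$;
\item outside a closed set of dimension at most $\delta+2$, the pair $(V,cD)$ is klt for all $0\le c<2$.
\end{enumerate}
\end{prop}

\begin{proof}
The Noether--Fano inequality \cite[Theorem~4.4]{dF17} gives a linear system in some $|rH|$, without fixed components and with base ideal $\fb$, such that $(V,\fb^{1/r})$ is not canonical. By \cite[Proposition~5]{Puk02a} (see \cite[Proposition~4.10]{dF17}), a general member has multiplicity at most $r$ outside a set of dimension at most $\delta+1$. Likewise, the intersection of two general members has multiplicity at most $r^2$ outside a set of dimension at most $\delta+2$. We include the singular locus of $V$ in both sets. Then $(V,\fb^{1/r})$ is canonical off the first set, and $(V,\fb^{2/r})$ is log canonical off the second by \cite[Theorem~0.1]{dFEM04}; compare the proof of \cite[Lemma~5.3]{dF17}. Take for $G$ the sum of four general members.
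\end{proof}

\begin{lem}\label{l:Nadel}
Let $\Delta\sim_\Q cH$ be effective, with $c<2$. Assume that $(V,\Delta)$ is klt outside a set of dimension at most $z\le N-3$. Let $\Pi$ be a general linear space of codimension $z$ through a point $P\in V$, and let $X=V\cap\Pi$. Then $\J(X,\Delta|_X)$ defines a finite scheme $\Sigma$ of length at most $\binom{N+1}{z+1}$, and the ideal sheaf of $\Sigma$ in $\Pi$ is generated by forms of degree $z+2$.
\end{lem}

\begin{proof}
By Bertini's theorem, $X$ is normal and $\Sigma$ is finite. As $K_X\sim(z-1)H$, Nadel's vanishing theorem \cite[Theorem~9.4.17]{Laz04} shows that $H^0(\O_\Pi(z+1))\to H^0(\O_\Sigma(z+1))$ is surjective. This bounds the length, and shows that the ideal sheaf is $(z+2)$-regular.
\end{proof}

\begin{lem}\label{l:lines}
Let $W\subsetneq V$ be closed. No line $\ell$ through a general point of $\P^N$ satisfies $\ell\cap V\subset W$.
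\end{lem}

\begin{proof}
Otherwise there is a family $U\to T$ of such lines, with $T$ smooth of dimension $N-1$, whose evaluation map $\mu\colon U\to\P^N$ is dominant. The ramification divisor $R$ of $\mu$ has degree $N-1$ on the fibers of $U\to T$.

Let $\Gamma$ be a component of $\mu^*V$, of multiplicity $m$. Since $\mu(\Gamma)\subset W$, the valuation $\ord_\Gamma$ restricts to $q\ord_E$, where $q\ge1$ is an integer and $E$ is exceptional over $\P^N$. The pair $(\P^N,V)$ is plt \cite[Theorem~5.50]{KM98}, so
\[
\ord_\Gamma(R)=q\,a_{\P^N}(\ord_E)-1\ge q(\ord_E(V)+1)-1\ge m.
\]
Thus $R\ge\mu^*V$. This is impossible, because $\mu^*V$ has degree $N$ on the fibers.
\end{proof}

We next refine the Mather log discrepancy. Let $v=\ord_E$ be a divisorial valuation with valuation ring $O$ and uniformizer $\varpi$. The lattice of logarithmic forms along $E$ extends $v$ to rational differential forms. We have $v(d\phi)\ge v(\phi)$ and $v(\omega\wedge\omega')\ge v(\omega)+v(\omega')$. A local generator of the canonical sheaf of a normal Gorenstein variety $X$ has value $a_X(v)$. The values of forms do not change when $v$ is extended to a finite field extension. The dual lattice $T_v$ consists of the derivations $\zeta$ such that $v(\zeta\phi)\ge v(\phi)$ for all $\phi$.

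Suppose that $v$ has a center on a variety $X\subset\A^N$. Write the cokernel of
\[
T_v\to O^N,\qquad \zeta\mapsto(\zeta x_1,\dots,\zeta x_N),
\]
as $\bigoplus_iO/\varpi^{e_i}$ with $e_1\le\dots\le e_N$, where $e_i=\infty$ for $i>\dim X$. The numbers $e_i=e_i(v)$ are rescaled along with $v$. The sum $e_1+\dots+e_i$ is the least value of a wedge product of $i$ of the forms $dx_1,\dots,dx_N$. For $i=\dim X$ it equals $\hat a_X(v)$. If the center is a closed point $P$, then $e_1\ge v(\fm_P)$.

The next estimate is a variant of the multiplicity inequalities of \cite{dFEM04,dFM15}. It matters for us that $e_{N-1}$ and $e_N$ do not appear in it.

\begin{prop}\label{p:count}
In the above setting, let $P$ be a closed point of the center of $v$, and let $\Pi\subset\A^N$ be a $k$-plane through $P$, with $3\le k<N$. Let $I\subset\C[x_1,\dots,x_N]$ be an ideal with $v(I)<\infty$. Assume that $I\O_{\Pi,P}$ has finite colength and multiplicity at most $\mu^k$, where $1\le\mu\le N$. Then
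\[
v(I)\le\mu\,N^{3/(k-2)}\cdot\frac{e_{N-k+1}+\dots+e_{N-2}}{k-2}.
\]
\end{prop}

\begin{proof}
We may assume that $v=\ord_E$ and $r:=v(I)>0$. Let $O^k\subset O^N$ be spanned by the directions of $\Pi$. We regard $T_v$ as a submodule of $O^N$ and put $T'=T_v\cap O^k$. Since $O^k/T'$ embeds in $O^N/T_v$, the elementary divisors of $O^k/(T'+\varpi^rO^k)$ have exponents
\[
\epsilon_i\le\min\{e_{N-k+i},r\},\qquad 1\le i\le k.
\]
Choose a basis $b_1,\dots,b_k$ of $O^k$ such that $\varpi^{\epsilon_i}b_i=\zeta_i(x)+\varpi^rc_i$, with $\zeta_i\in T'$ and $c_i\in O^k$. Define $y_i(z)\in O[[z_1,\dots,z_k]]$ by
\[
\exp\Big(\sum z_i\zeta_i\Big)(x)+\varpi^r\sum z_ic_i=x+\sum y_i(z)\,b_i.
\]
Then $y_i(z)=\varpi^{\epsilon_i}z_i$ modulo terms of degree at least two. The exponential is a ring homomorphism $O\to O[[z]]$ that maps $\varpi^rO$ into $\varpi^rO[[z]]$. Let $I'\subset O[[y]]$ be generated by the series $h(x+\sum y_ib_i)$ with $h\in I$. Then the substitution $y=y(z)$ maps $I'$ into $\varpi^rO[[z]]$.

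Let $\ell_m$ be the colength of $I^m\O_{\Pi,P}$. Modulo $\varpi$, the ideal $I'$ is the restriction of $I$ to the translate of $\Pi$ through the generic point of the center. By upper semicontinuity, $O[[y]]/(I'^m,\varpi)$ has dimension at most $\ell_m$ over $O/\varpi$.

Fix real numbers $\epsilon_i'>\epsilon_i$, and let $\mathcal S$ be the finite set of multi-indices $\alpha$ with $\alpha\cdot\epsilon'<mr$. Consider the $O$-linear map
\[
O[[y]]\to(O/\varpi^{mr})^{\mathcal S}
\]
that substitutes $y=y(z)$ and records the coefficients of $z^\alpha$ for $\alpha\in\mathcal S$. It kills $I'^m$ and a power of $(y)$. By Nakayama's lemma its image has at most $\ell_m$ generators, and so has length at most $mr\ell_m$. On the monomials $y^\alpha$ with $\alpha\in\mathcal S$, ordered by degree, the map is triangular with diagonal entries $\varpi^{\alpha\cdot\epsilon}$. So its cokernel has length at most $\sum_{\mathcal S}\alpha\cdot\epsilon$. Comparing a sum with an integral over a simplex, we get
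\[
mr\,\ell_m\ge\sum_{\alpha\in\mathcal S}(mr-\alpha\cdot\epsilon')\ge\frac{(mr)^{k+1}}{(k+1)!\,\epsilon_1'\cdots\epsilon_k'}.
\]
Letting $m\to\infty$ and then $\epsilon'\to\epsilon$ gives
\[
r^k\le(k+1)\mu^k\,\epsilon_1\cdots\epsilon_k\le(k+1)\mu^k\,r^2\,e_{N-k+1}\cdots e_{N-2}.
\]
Since $(k+1)\mu^2\le N^3$, we conclude by the inequality of arithmetic and geometric means.
\end{proof}

The last lemma of this section plays the role of \cite[Lemma~5.4]{dF17}. By an \emph{arc} at $P$ we mean the order of vanishing along a branch of a curve through $P$, rescaled by a positive constant. It may take the value $\infty$.

\begin{lem}\label{l:arc}
Let $X$ be an affine klt variety, and suppose that $(X,\fa^c)$ is not log canonical at a closed point $P$. Let $\kappa$ be an integer with $0<\kappa<\lct_P(X,\fm_P)$. Then there is a divisorial valuation $u$ centered at $P$, with $u(\fm_P)=1$, such that:
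\begin{enumerate}
\item $a_X(u)\le c\,u(\fa)+\kappa$;
\item the graded algebra of valuation ideals of $u$ is finitely generated;
\item there are $y_1,\dots,y_\kappa\in\fm_P$ such that every subvariety $\Gamma\ni P$ of codimension less than $\kappa$ carries an arc $\xi$ at $P$ with $\xi\ge u$ on $\O_{X,P}$ and $\min_i\xi(y_i)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Adding a high power of $\fm_P$ to $\fa$, we may assume that $\fa$ is $\fm_P$-primary. Decrease $c$ until $(X,\fa^c\fm_P^\kappa)$ is log canonical but not klt. This pair has a log canonical place $F$ that is a Koll\'ar component (see the proof of \cite[Lemma~1]{Xu14}, and \cite[Section~2.3]{LX20}). That is, there is a projective birational morphism $Y\to X$, which is an isomorphism off $P$ and has fiber $F$ over $P$, such that $(Y,F)$ is plt and $-F$ is $\Q$-Cartier and relatively ample. Let $u$ be the normalized multiple of $\ord_F$. Then (1) and (2) hold.

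Let $y_1,\dots,y_\kappa$ be general linear combinations of generators of $\fm_P$, and let $H_i\subset Y$ be the strict transforms of their divisors. The $H_i$ are $\Q$-Cartier, and $(Y,F+\sum H_i)$ is log canonical. In a log canonical pair, at most $d$ reduced $\Q$-Cartier boundary divisors contain a given subvariety of codimension $d$ \cite[Theorem~18.22]{Kol92}. Hence $F\cap H_1\cap\dots\cap H_\kappa$ has dimension at most $\dim X-\kappa-1$.

The strict transform of $\Gamma$ meets $F$ in dimension $\dim\Gamma-1\ge\dim X-\kappa$. It therefore contains a point of $F$ outside some $H_i$, and a curve through that point that is not contained in $F$. Near the point, the divisor of $y_i$ is a multiple of $F$, so $\operatorname{div}(h)\ge u(h)\operatorname{div}(y_i)$ for all $h\in\O_{X,P}$. A branch of the curve, normalized by $\xi(y_i)=1$, gives the arc.
\end{proof}

\section{Extending equations to the ambient space}\label{s:ext}

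In this section $V\subset\P^N$ is any factorial klt hypersurface. We assume that $K$ is a positive integer such that
\begin{equation}\label{e:K}
v(\Jac_V)\le K\big(a_V(v)-e_{N-1}(v)\big)
\end{equation}
for every divisorial valuation $v$ over $V$. Here $e_{N-1}(v)$ is computed in an affine chart that meets the center. In particular, $v(\Jac_V)\le Ka_V(v)$. In affine coordinates we write $f_i=\partial f/\partial x_i$.

\begin{thm}\label{t:ext}
Let $g$ be a form that cuts out a reduced divisor $G$ on $V$. Suppose that $(V,cG)$ fails to be klt along a subvariety of dimension greater than $j$, for some $c<1/2$. Then there are divisorial valuations $v$ over $V$ and $w$ over $\P^N$, with a common center $Z$ of dimension greater than $j$, such that:
\begin{enumerate}
\item $a_V(v)=1$ and $v(g)\ge1/c$;
\item $w(f)=5K$ and $a_{\P^N}(w)=5K+1$;
\item $w(q)\ge\min\{v(q|_V),1\}$ for every $q\in\O_{\P^N,Z}$;
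\item near each point of $Z$, the section $g|_V$ extends to a local section $\tilde g$ on $\P^N$ with $w(\tilde g)\ge v(g)$.
\end{enumerate}
\end{thm}

We construct $\tilde g$ one power of $f$ at a time. By a \emph{model} we mean a projective birational morphism $\pi\colon Y\to V$ such that $Y$ is $\Q$-factorial and $(Y,E)$ is dlt, where $E=\sum E_i$ is the reduced exceptional divisor. Since $V$ is factorial, $E$ is the whole exceptional locus. We put $A=\sum a_V(\ord_{E_i})E_i$, so that $K_Y+E=\pi^*K_V+A$. In the next two lemmas we work over an affine chart.

\begin{lem}\label{l:theta}
Let $y$ be a point of codimension at most two on a model $Y$. Then there are $\theta_1,\dots,\theta_N\in\O_Y(2KA)_y$ with $\sum\theta_if_i=1$.
\end{lem}

\begin{proof}
We first note that there is a finite extension $O'$ of $\O_{Y,y}$ that is regular and \'etale in codimension one, if $y\in E$. If $y$ has codimension one, or lies on two components of $E$, then $Y$ is smooth at $y$. Otherwise $(Y,E)$ is plt at $y$, and we take the index one cover of $E$. On it the preimage of $E$ is Cartier, normal and of dimension one, so the cover is regular.

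Suppose that $y\in E$. Let $\alpha,\varphi\in O'$ be equations for the pullbacks of $A$ and $E$. We claim that $\alpha^K$ is integral over $\Jac_V\cdot O'$. We must show that $v(\Jac_V)\le Kv(\alpha)$ for the Rees valuations $v$ of this ideal. If the center of $v$ has codimension one, it lies over a component of $E$, and the inequality follows from \eqref{e:K}.

If the center has codimension two, let $z_1,\dots,z_{N-3}\in O'$ lift a transcendence basis of its residue field. The form $dz_1\wedge\dots\wedge dz_{N-3}\wedge d\varphi/\varphi$ has nonzero residue along $v$, so it has value zero. Consider the $N-1$ finite numbers $e_i(v)$ computed on $\Spec O'$. The first $N-2$ of them add up to at most $v(\varphi)$, and all of them add up to $a_Y(v)$. The last one is therefore at least $a_Y(v)-v(\varphi)=a_V(v)-v(\alpha)$. The differentials of functions on $V$ span a smaller lattice, so the same lower bound holds for $e_{N-1}(v)$ computed on $V$. Now \eqref{e:K} proves the claim.

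By the Brian\c con--Skoda theorem for regular rings of dimension at most two \cite{LT81}, we have $\alpha^{2K}\in\Jac_V\cdot O'$. We divide by $\alpha^{2K}$ and take the normalized trace.

Finally, suppose that $y\notin E$, so that $\O_{Y,y}$ is a local ring of $V$. It suffices to see that $V$ is smooth at $y$. If not, then $y$ is a Du Val point, and it is the center of a prime divisor $F$ with $a_V(\ord_F)=1$. Since $e_{N-1}(\ord_F)\ge1$ and $\ord_F(\Jac_V)>0$, this contradicts \eqref{e:K}.
\end{proof}

Let $\theta\in\C(V)^N$ satisfy $\sum\theta_if_i=1$, and let $x\in\C(V)^N$ be the vector of coordinate functions. There is a unique $\tau\in T\,\C(V)[[T]]$ with $f(x+\tau\theta)=T$. For a polynomial $q$ we write
\[
q(x+\tau\theta)=\sum_{l\ge0}\Phi_l^\theta(q)\,T^l.
\]
For $\theta=(1/f_1,0,\dots,0)$ we denote the coefficients by $\Phi_l(q)$.

\begin{lem}\label{l:compare}
Let $v$ be a divisorial valuation with $v(f_1)=v(\Jac_V)$, and put $a=a_V(v)$. Assume that $v(\theta_i)\ge-2Ka$ for all $i$. If $v(\Phi_m(q))\ge\rho-5Kam$ for all $m<l$, then
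\[
v\big(\Phi_l^\theta(q)-\Phi_l(q)\big)\ge\rho-5Kal.
\]
\end{lem}

\begin{proof}
Say that a series $\sum\phi_mT^m$ has weight at least $\rho$ if $v(\phi_m)\ge\rho-5Kam$ for all $m$. We have $\tau=T-\sum_{i\ge2}c_i\tau^i$ with $v(c_i)\ge-2Kai$. By induction on the coefficients, $\tau$ has weight at least $5Ka$. So each $\tau\theta_i$ has weight at least $3Ka$.

Let $\zeta_2,\dots,\zeta_N$ be the derivations of $\C(V)$ dual to $dx_2,\dots,dx_N$. The form $dx_2\wedge\dots\wedge dx_N$ has value $a+v(f_1)\le2Ka$. Replacing $dx_i$ in it by $d\phi$ shows that $v(\zeta_i\phi)\ge v(\phi)-2Ka$. Hence the continuous ring endomorphism $\Psi$ of $\C(V)[[T]]$ given by
\[
\Psi(T)=T,\qquad
\Psi(\phi)=\sum_\alpha\frac{\zeta^\alpha\phi}{\alpha!}\prod_{i\ge2}(\tau\theta_i)^{\alpha_i}\quad\text{for }\phi\in\C(V),
\]
does not lower weights. It is the identity modulo $T$.

The two homomorphisms $q\mapsto\Psi(\sum\Phi_m(q)T^m)$ and $q\mapsto\sum\Phi^\theta_m(q)T^m$ agree on $x_2,\dots,x_N$ and $f$, and they agree modulo $T$. As $f_1\ne0$ in $\C(V)$, they coincide. Thus $\Phi_l^\theta(q)-\Phi_l(q)$ is the coefficient of $T^l$ in $\Psi(\sum_{m<l}\Phi_m(q)T^m)$, which has weight at least $\rho$.
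\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ext}]
The statement is obtained by rescaling at the end, so we work with integer valued valuations. On any model, $\tilde G$ denotes the strict transform of $G$.

\smallskip\noindent\emph{Step 1: the models and the valuation $v$.}
Let $c^*\le c$ be the least number such that the non-klt locus of $(V,c^*G)$ has dimension greater than $j$. Put $c_l=1/(5Kl)$, and let $L\ge0$ be the number of indices $l\ge1$ with $c_l>c^*$. Fix a rational number $c^{**}\in(0,c^*)$.

Take a dlt blow-up of $(V,\frac12G)$ \cite[Theorem~10.4]{Fuj11}. This is a model $Y_0$ such that $(Y_0,E+\frac12\tilde G)$ is dlt and $a_V(\ord_{E_i})\le\frac12\ord_{E_i}(g)$ for all $i$. For $b=c_1,\dots,c_L,c^*,c^{**}$ in turn, run a $(K_Y+E+b\tilde G)$-minimal model program over $V$, starting from the previous outcome. Every $E_i$ appears in $\pi^*G$, so for small $\epsilon>0$ the boundary
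\[
\Delta_b=E+b\tilde G-\epsilon\pi^*G
\]
is klt. It is $\Q$-linearly equivalent to $E+b\tilde G$ over $V$. Hence these programs can be run so as to terminate \cite[Corollary~1.4.2]{BCHM10}. We obtain models $Y_1,\dots,Y_L,Y^*,Y^{**}$, each a birational contraction of the preceding ones.

By the negativity lemma, every exceptional divisor on the outcome for $b$ satisfies $a_V(\ord_{E_i})\le b\ord_{E_i}(g)$. So $Y^{**}$ has no exceptional divisor whose center has dimension greater than $j$. The model $Y^*$ does have one, because $(V,c^*G)$ is klt outside the image of its exceptional locus.

Let $F$ be the last such divisor to be contracted, and let $Y'$ be the model just before its contraction. Put $v=\ord_F$ and $a=a_V(v)$, and let $Z$ be the center of $v$. Since $F$ appears on $Y^*$, the minimality of $c^*$ gives $a=c^*v(g)$. After the contraction, no exceptional divisor has center containing $Z$, so the model is isomorphic to $V$ over the generic point of $Z$. Thus, over a neighborhood of that point, $F$ is the only exceptional divisor of $Y'$, it is normal, and $-F$ is relatively ample.

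Choose a general point $p\in\P^N$, and let $\partial_p$ be the derivative in the direction of $p$. Then $\ord_{E_i}(\partial_pf)=\ord_{E_i}(\Jac_V)$ for all exceptional divisors of $Y_0$. The affine charts whose hyperplane at infinity contains $p$ cover $V$. Fix one that meets $Z$, with coordinates such that $\partial_p=\partial/\partial x_1$, and restrict all the models over it.

\smallskip\noindent\emph{Step 2: the coefficients with $l\le L$.}
We construct a polynomial $\tilde g$ extending $g|_V$ such that, for $0\le l\le L$,
\begin{equation}\label{e:bound}
\ord_{E_i}(\Phi_l(\tilde g))\ge\ord_{E_i}(g)-5Kl\,a_V(\ord_{E_i})\quad\text{for all }E_i\subset Y_l.
\end{equation}
For $l=0$ any extension works. Suppose that \eqref{e:bound} holds for all indices smaller than $l$. On $Y=Y_l$, consider the integral divisor
\[
M=5Kl\,A-(\pi^*G-\tilde G).
\]
Over $V$ it is $\Q$-linearly equivalent to $5Kl(K_Y+\Delta_{c_l})$. So $M-(K_Y+\Delta_{c_l})$ is nef and big over $V$, and $H^1(Y,\O_Y(M))=0$ by Kawamata--Viehweg vanishing \cite[Theorem~1-2-5 and Remark~1-2-6]{KMM87}.

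By Lemma~\ref{l:theta}, there is an open set $Y^\circ=\bigcup U_\alpha$, with complement of codimension at least three, such that each $U_\alpha$ carries a vector $\theta^\alpha$ as in that lemma. The sheaf $\O_Y(M)$ is Cohen--Macaulay \cite[Corollary~5.25]{KM98}, so $H^1(Y^\circ,\O_Y(M))=0$ as well.

The function $\phi_\alpha=\Phi_l^{\theta^\alpha}(\tilde g)$ is regular on $U_\alpha\setminus E$. The exceptional divisors of $Y$ appear on all the earlier models, so Lemma~\ref{l:compare} applies to each $E_i$ that meets $U_\alpha$. It shows that the order of $\phi_\alpha-\Phi_l(\tilde g)$ along $E_i$ is at least the right-hand side of \eqref{e:bound}. Hence $(\phi_\alpha-\phi_{\alpha'})$ is a cocycle with values in $\O_Y(M)$.

By the vanishing, there are sections $\psi_\alpha$ of $\O_Y(M)$ on $U_\alpha$ such that the $\phi_\alpha-\psi_\alpha$ glue to a regular function on $Y^\circ\setminus E$. As $V$ is normal, this function is the restriction of a polynomial $h$. Replacing $\tilde g$ by $\tilde g-hf^l$ leaves the earlier coefficients unchanged and subtracts $h|_V$ from $\Phi_l(\tilde g)$. This gives \eqref{e:bound}.

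\smallskip\noindent\emph{Step 3: the remaining coefficients.}
We claim that
\begin{equation}\label{e:all}
v(\Phi_l(\tilde g))\ge v(g)-5Kal\quad\text{for all }l\ge0.
\end{equation}
Let $l$ be the first index for which this fails. Then $l>L$, so the right-hand side is at most zero, and $m:=-v(\Phi_l(\tilde g))$ is positive.

Let $F_\eta$ be the generic fiber of $F\to Z$, taken on $Y'$. It is normal, projective and of positive dimension. Choose $d>0$ such that $dF$ is Cartier. Then $\Phi_l(\tilde g)^d$ restricts to a nonzero rational section of $\O_{Y'}(dmF)|_{F_\eta}$. At a point of codimension one of $F_\eta$, choose $\theta$ as in Lemma~\ref{l:theta}. By Lemma~\ref{l:compare}, the function $\Phi_l^\theta(\tilde g)^d$ restricts to the same section, and it has poles only along $F$. So the section is regular in codimension one, and hence regular. This contradicts the ampleness of $-F$, and proves \eqref{e:all}.

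\smallskip\noindent\emph{Step 4: the valuation $w$.}
Let $\epsilon=5Ka-v(\partial_pf)\ge4Ka$. For a form $q$, set
\[
w(q)=\min_{i\ge0}\big\{v(\partial_p^iq|_V)+i\epsilon\big\}.
\]
This does not depend on the chart. In the chart, consider the generically finite map $\mu\colon V\times\A^1\to\A^N$ given by $(x,s)\mapsto(x_1+s,x_2,\dots,x_N)$. Then $w$ is the restriction along $\mu$ of the monomial extension of $v$ in which $s$ has value $\epsilon$. So $w$ is a divisorial valuation with center $Z$, and $w(q)\ge\min\{v(q|_V),a\}$.

From $\mu^*f=f_1s+O(s^2)$ and $2\epsilon>5Ka$ we get $w(f)=5Ka$. From $\mu^*(dx_1\wedge\dots\wedge dx_N)=ds\wedge dx_2\wedge\dots\wedge dx_N$ we get
\[
a_{\P^N}(w)=\epsilon+a+v(f_1)=(5K+1)a.
\]
Finally, $\mu^*\tilde g=\sum_l\Phi_l(\tilde g)(\mu^*f)^l$ in $\C(V)[[s]]$, so \eqref{e:all} gives $w(\tilde g)\ge v(g)$. Dividing $v$ and $w$ by $a$ completes the proof.
\end{proof}

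\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Let $V$ be as in Theorem~\ref{t:main}. Until the final proof we assume condition (a), so that $49\sqrt{N\log N}\le\gamma\le N$. We set
\[
K=\Big\lceil\frac{2N}\gamma\Big\rceil,\qquad j=6K,\qquad b=\lceil(j+1)\log N\rceil,\qquad\sigma=\frac\gamma{24(N-\nu)}.
\]
Note that $N-\nu=\gamma+\delta+2$ and $K\le3N/\gamma$. Hence
\begin{equation}\label{e:num}
\sigma\le\frac1{24},\qquad \max\{j,\log N,8\}\le b\le\frac{20N\log N}\gamma\le\frac\gamma{120}.
\end{equation}
Case (a) will follow from the next result.

\begin{thm}\label{t:lc}
Let $G\in|tH|$ be reduced, with $t\ge4$, and let $D=G/t$. If $(V,\frac74D)$ is klt outside a set of dimension at most $\delta+2$, then $(V,(1+\frac\sigma2)D)$ is log canonical.
\end{thm}

The proof uses three lemmas. Let $g$ be a form that cuts out $G$, and let $I\subset\O_{\P^N}$ be the preimage of the ideal $\J(V,\frac74D)\subset\O_V$.

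\begin{lem}\label{l:K}
The hypersurface $V$ satisfies \eqref{e:K}.
\end{lem}

\begin{proof}
Let $\lambda=\nu N^{3/(k-2)}/(k-2)$. By \eqref{e:num},
\[
\log\lambda\le\frac{2-\gamma+3\log N}{k-2}\le-\frac\gamma{2N}\le-\frac1K,
\]
so $\lambda\le K/(K+1)$. For every $v$ we have
\[
v(\Jac_V)\le\frac K{K+1}(e_1+\dots+e_{N-2})=\frac K{K+1}\big(a_V(v)+v(\Jac_V)-e_{N-1}\big).
\]
The inequality follows from Propositions~\ref{p:basic}(4) and~\ref{p:count} if the center lies in the singular locus, and it is trivial otherwise. The equality is \eqref{e:mather}. Rearranging gives \eqref{e:K}.
\end{proof}

\begin{lem}\label{l:contact}
Let $w$ be a divisorial valuation over $\P^N$ with
\[
w(f)=5K,\qquad a_{\P^N}(w)=5K+1,\qquad w(I)\ge1/2.
\]
Let $P$ be a closed point of its center, and let $\ell\ni P$ be a line with $\ord_P(f|_\ell)>j$. Then $\ord_P(q|_\ell)\ge w(q)/(1-2\sigma)$ for every $q\in\O_{\P^N,P}$.
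\end{lem}

\begin{proof}
Choose affine coordinates centered at $P$ in which $\ell$ is the $x_1$-axis, and write $\partial_i=\partial/\partial x_i$. We may assume that $q$ is a nonzero polynomial with $w(q)>0$. For $s$ sufficiently divisible, let
\[
\fa=\big(q^{s/w(q)},\,f^{s/5K}\big)+I^{2s}.
\]
Then $w(\fa)\ge s$, so $(\A^N,\fa^{(5K+1+\sigma)/s})$ is not log canonical at $P$. Let $u$ be given by Lemma~\ref{l:arc} with $\kappa=\delta+j+4<N$, and put $\eta=u(\fa)/s>0$. Then
\begin{equation}\label{e:u}
a_{\A^N}(u)\le(5K+1+\sigma)\eta+\kappa,\quad u(f)\ge5K\eta,\quad u(q)\ge\eta\,w(q),\quad u(I)\ge\eta/2.
\end{equation}

We first bound the effect of differentiation on $u$. With $e_i=e_i(u)\ge1$, put
\[
Q=e_{N-k+1}+\dots+e_{N-2},\qquad\Theta=e_1+\dots+e_{N-2},\qquad B=a_{\A^N}(u)-\Theta.
\]
Then $Q\ge k-2$ and $\Theta\ge Q+\delta+2$. Let $\Pi$ be a general $k$-plane through $P$, and let $X=V\cap\Pi$. By the restriction theorem \cite[Theorem~9.5.13]{Laz04}, the ideal $I\O_\Pi$ contains the ideal of the scheme defined by $\J(X,\frac74D|_X)$. By Lemma~\ref{l:Nadel} and B\'ezout's theorem, it has multiplicity at most $(\delta+4)^k$ at $P$. Since $N^{3/(k-2)}\le2$, Proposition~\ref{p:count} gives $\eta/2\le2(\delta+4)Q/(k-2)$. Using $j+\nu+1\le k-2-\gamma/2$, we obtain
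\[
\Theta-\kappa-(\nu-1)\ge Q-(j+\nu+1)\ge\frac\gamma2\cdot\frac Q{k-2}\ge\frac{\gamma\eta}{8(\delta+4)}\ge3\sigma\eta.
\]
With $\rho_0:=(1-2\sigma)\eta$, this and \eqref{e:u} give
\begin{equation}\label{e:B}
B+\nu-1\le5K\eta+\rho_0.
\end{equation}

The equations $\partial_1^if=0$ for $1\le i\le j$ hold at $P$. They cut out on $X$ a set whose components have codimension less than $\kappa$ in $\A^N$. So Lemma~\ref{l:arc} provides an arc $\xi$ on $X$ with
\[
\xi\ge u,\qquad\xi(\fm_P)=1,\qquad\xi(\partial_1^if)=\infty\quad\text{for }1\le i\le j.
\]
Since $P$ is of type $(\delta,\nu)$, some partial derivative of $f$ has value at most $\nu-1$ on $\xi$. It is not $f_1$, so we may assume that $\xi(f_2)\le\nu-1$. For any polynomial $h$, evaluating $u$ on $df\wedge dh\wedge dx_3\wedge\dots\wedge dx_N$ and on $dx_1\wedge dh\wedge dx_3\wedge\dots\wedge dx_N$ gives
\begin{equation}\label{e:der}
u(f_2\partial_1h-f_1\partial_2h)\ge u(h)+5K\eta-B,\qquad u(\partial_2h)\ge u(h)-B.
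\end{equation}

We now thicken the arc in the direction of $\ell$. For $\rho>0$, define a semivaluation by
\[
\xi_\rho(h)=\min_{i\ge0}\{\xi(\partial_1^ih)+i\rho\}=\min\{\xi(h),\,\rho+\xi_\rho(\partial_1h)\}.
\]
It satisfies $\xi_\rho(f_1)\ge j\rho$ and $\xi_\rho(f_2)\le\nu-1$. We claim that $\xi_{\rho_0}\ge u$.

By Lemma~\ref{l:arc}(2), there are polynomials $h_1,\dots,h_m\in\fm_P$ such that every valuation ideal of $u$ is generated by monomials in the $h_i$. Let
\[
\tau(\rho)=\min\Big\{1,\ \min_i\frac{\xi_\rho(h_i)}{u(h_i)}\Big\}.
\]
Then $\xi_\rho\ge\tau(\rho)u$ on all polynomials. The function $\tau$ is continuous and nondecreasing, and it equals $1$ for large $\rho$. Suppose that the claim fails. Let $\rho_1>\rho_0$ be the least number with $\tau(\rho_1)=1$.

For $\rho<\rho_1$, write $\tau=\tau(\rho)$ and choose $h=h_i$ with $\xi_\rho(h)=\tau u(h)$. This is less than $\xi(h)$, so $\xi_\rho(\partial_1h)=\tau u(h)-\rho$. We apply $\xi_\rho$ to the identity
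\[
f_2\partial_1h=(f_2\partial_1h-f_1\partial_2h)+f_1\partial_2h.
\]
Using \eqref{e:der} and cancelling $\tau u(h)$, we get
\[
\nu-1-\rho\ge\min\{5K\eta\tau,\,j\rho\}-\tau B.
\]
Let $\rho$ tend to $\rho_1$. Since $j\rho_1\ge6K(1-2\sigma)\eta\ge5K\eta$, we find $\rho_1\le B+\nu-1-5K\eta$. By \eqref{e:B} this gives $\rho_1\le\rho_0$, a contradiction. The claim follows.

If $\partial_1^iq(P)\ne0$, then $i\rho_0\ge\xi_{\rho_0}(q)\ge u(q)\ge\eta\,w(q)$. This proves the lemma.
\end{proof}

\begin{lem}\label{l:small}
The pair $(V,(1+\sigma)D)$ is klt outside a set of dimension at most $j$.
\end{lem}

\begin{proof}
Suppose not. By Lemma~\ref{l:K}, Theorem~\ref{t:ext} applies with $c=(1+\sigma)/t$ and gives $v$, $w$ and $Z$. We have $v(D)\ge1/(1+\sigma)$, so
\[
v\big(\J(V,\tfrac74D)\big)>\tfrac74v(D)-1\ge\tfrac12.
\]
Hence $w(I)\ge1/2$, and $w$ satisfies the hypotheses of Lemma~\ref{l:contact}.

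Let $p\in\P^N\setminus V$ be a general point, represented by a vector that we also call $p$. Since $\dim Z>j$, there is a complete irreducible curve $S\subset Z$ on which $\partial_p^if=0$ for $1\le i\le j$. Lemma~\ref{l:contact} applies to the line joining $p$ to any $P\in S$. On this line, each of the local extensions $\tilde g$ defined at $P$ vanishes at $P$ to order at least $t/((1+\sigma)(1-2\sigma))>t$.

Let $h=g^{N+1}$ and $d=(N+1)t$. Locally along $S$ we can write $h-\tilde g^{N+1}=f\psi$, where $\psi$ is a local section of $\O_{\P^N}(d-N)$. Let $x$ be a nonzero vector in the cone over $S$. At $s=0$, the series $\tilde g(x+sp)^{N+1}$ has order at least $d+N+1$, while $f(x+sp)$ is a polynomial of degree $N$. Therefore
\[
\frac{h(x+sp)}{f(x+sp)}\equiv\psi(x+sp)\pmod{s^{d+1}}.
\]
The left-hand side does not depend on the extension. So, for $0\le i\le d$, the coefficients of $s^i$ on the right glue to a global section of $\O_S(d-N-i)$. This section is zero for $i>d-N$.

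It follows that $h(x+sp)$ is congruent, modulo $s^{d+1}$, to the product of $f(x+sp)$ and a polynomial of degree at most $d-N$. Both sides have degree at most $d$ in $s$, so they are equal. Thus $g$ vanishes at every point of $V$ on the line joining $x$ and $p$. This contradicts Lemma~\ref{l:lines}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lc}]
We adapt the count in \cite[Lemma~5.5]{dF17}. Suppose that $(V,(1+\frac\sigma2)D)$ is not log canonical at $P$. Let $X$ be a general linear section of codimension $j$ through $P$. By inversion of adjunction, $(X,(1+\frac\sigma2)D|_X)$ is not log canonical at $P$. By Proposition~\ref{p:basic}, Bertini's theorem and adjunction, $X$ is klt and $\lct_P(X,\fm_P)\ge N-\nu-j>b$. Lemma~\ref{l:arc} with $\kappa=b$ gives a valuation $u$ and elements $y_1,\dots,y_b$, with
\begin{equation}\label{e:a}
N-\nu-j\le a_X(u)\le(1+\tfrac\sigma2)u(D|_X)+b.
\end{equation}

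By Lemmas~\ref{l:small} and~\ref{l:Nadel}, the ideal $\J=\J(X,(1+\sigma)D|_X)$ has colength at most
\[
\binom{N+1}{j+1}<N^{j+1}\le e^b\le\binom{2b}b.
\]
Hence there is a nonzero polynomial $h$ in $b$ variables, of degree at most $b$, such that $h(y_1,\dots,y_b)\in\J_P$.

Choose a line through the origin of $\A^b$ on which the initial form of $h$ does not vanish. Let $\Gamma$ be a component through $P$ of its preimage under $(y_1,\dots,y_b)$. It has codimension less than $b$. On the arc $\xi$ given by Lemma~\ref{l:arc}(3), the value of $h(y)$ is the degree of that initial form. Therefore
\[
b\ge\xi(h(y))\ge u(\J)>(1+\sigma)u(D|_X)-a_X(u).
\]
Combining this with \eqref{e:a} gives $(1+\sigma)(a_X(u)-b)<(1+\frac\sigma2)(a_X(u)+b)$. By \eqref{e:num},
\[
a_X(u)<\frac{(4+3\sigma)b}\sigma\le\frac{99\,b}\gamma(N-\nu)\le\frac{99}{120}(N-\nu).
\]
But \eqref{e:a} also gives $a_X(u)\ge\frac{119}{120}(N-\nu)$, a contradiction.
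\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:basic}, $V$ is a factorial terminal Fano variety of Picard number one. Suppose that it is not birationally superrigid. Take $D$ and $E$ as in Proposition~\ref{p:NF}, and let $Z$ be the center of $E$.

Assume (a), and put $a=a_V(\ord_E)$. Theorem~\ref{t:lc} gives
\[
a\ge(1+\tfrac\sigma2)\ord_E(D)>(1+\tfrac\sigma2)(a-1),
\]
so $a-1<2/\sigma\le48N/\gamma$. As $\dim Z\le\delta+1$, Proposition~\ref{p:basic}(2) gives $a-1\ge\gamma$. Thus $\gamma^2<48N$, contrary to (a).

Now assume (b). As in \cite{Zhu20a}, we estimate the singularities of the multiplier ideal itself. Let $P\in Z$ be a general point. Blowing up a component of the fiber of $E\to Z$ over $P$ shows that $\mld(P;V,D)<1+\dim Z\le\delta+2$. Let $X$ be a general linear section of codimension $\delta+2$ through $P$, and let $n=N-\delta-3$ be its dimension. By inversion of adjunction, there is a divisorial valuation $v$ over $X$, centered at $P$, with $a_X(v)<v(D|_X)$. For $c<2$ close to $2$, the ideal $\J=\J(X,cD|_X)$ then satisfies $v(\J)>a_X(v)$.

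By Lemma~\ref{l:Nadel} and B\'ezout's theorem, $\J_P$ is $\fm_P$-primary of multiplicity at most $N(\delta+4)^n$. On a Cohen--Macaulay variety of dimension $n$, every $\fm_P$-primary ideal $\fa$ satisfies $n\,v(\fa)\le e(\fa)^{1/n}\,\hat a_X(v)$ \cite[Theorem~1.4]{dFM15}. Hence
\[
\hat a_X(v)=a_X(v)+v(\Jac_X)<v(\J)+(\nu-1)v(\fm_P)\le\frac{(\delta+4)N^{1/n}+\nu-1}n\,\hat a_X(v).
\]
Condition (b) says that the last fraction is at most $1$. This contradiction completes the proof.
\end{proof}

\end{document}
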